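\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\Aff}{\mathbb A}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Th}{th}

\begin{document}

\title[The quaternionic projective bundle theorem]
{The quaternionic projective bundle theorem from the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panin and Walter proved that if a ring cohomology theory has Thom classes for
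rank $2$ symplectic bundles, then the cohomology of a quaternionic projective
bundle $\HP(E)$ is free over that of the base on powers of a Borel class. We
give a short proof under the same axioms. It rests on the fact that, away from
the zero sections, the tautological bundle of $\HP(E)$ is an affine bundle
over $E$. It uses no stratification, tubular neighborhood, deformation to the
normal bundle or direct image. We also deduce the Cartan sum formula directly
from the theorem, for schemes which need not have an ample family of line
bundles.
\end{abstract}

\maketitle

\section{Introduction}

In topology the quickest way to the ordinary cohomology ring of a complex or
quaternionic projective space is the Gysin sequence of the tautological bundle
\cite[\S 14]{MS}. The sphere bundle is a sphere, its cohomology vanishes in the
intermediate degrees, and so multiplication by the Euler class is bijective in
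a range. A generalized cohomology theory has no such vanishing, and for these
theories one usually argues with the cell structure instead.

In algebraic geometry the quaternionic projective bundle $\HP(E)$ of a
symplectic bundle $(E,\phi)$ over a scheme $S$ parametrizes the planes in the
fibers of $E$ on which $\phi$ is nondegenerate. It carries a tautological rank
$2$ symplectic bundle $U$. The theory of Borel classes of Panin and Walter is
founded on the following result \cite[Theorem 8.2]{PW}.

\begin{varthm}[Theorem \ref{T:main}]
Let $A$ be a ring cohomology theory with a symplectic Thom structure. Let $E$
be a symplectic bundle of rank $2n$ over $S$, let $\pi \colon \HP(E) \to S$ be
the projection, and let $\zeta$ be the Borel class of $U$. For every closed
$Z \subset S$ the map
\[
(1,\zeta,\dots,\zeta^{n-1}) \colon
A_Z(S)^{\oplus n} \longrightarrow A_{\pi^{-1}(Z)}(\HP(E))
\]
is an isomorphism of two-sided $A(S)$-modules. There are unique classes
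$b_i(E) \in A(S)$ with
$\zeta^n - b_1(E)\zeta^{n-1} + \dots + (-1)^n b_n(E) = 0$,
and they vanish when $E$ is trivial.
\end{varthm}

The proof in \cite{PW} follows the cell structure. One finds a closed subscheme
of $\HP^n$ which is a vector bundle over $\HP^{n-1}$, and constructs a tubular
neighborhood of it \cite[\S 4]{PW}. One shows that its complement, which is
not even affine, has the cohomology of a point \cite[\S 5 or \S 15]{PW}. Then
one sets up direct images by deformation to the normal bundle and proves a
formula for $i_*i^*$ \cite[\S\S 6--7]{PW}. The later accounts known to us
either quote the theorem \cite{DF,PW2} or work with the same decomposition
\cite{RSO,Yang}.

In this paper we show that the Gysin sequence is enough. Write $V^\circ$ for
the complement of the zero section in a vector bundle $V$, and let
$q \colon U \to E$ send a vector lying in a plane to the vector itself. All of
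the geometry listed above is replaced by one piece of linear algebra.

\begin{varthm}[Proposition \ref{P:affine}]
The map $q \colon U^\circ \to E^\circ$ is an affine bundle.
\end{varthm}

So $q$ compares the Gysin sequence of $U$ with the localization sequence of
$E^\circ \subset E$, which is known when $E$ is trivial. The comparison shows
that a class killed by $\zeta$ restricts to zero on the next smaller
quaternionic projective space. By induction $1,\zeta,\dots,\zeta^{n-1}$ are
linearly independent. The point which replaces the vanishing used in topology
is that \emph{independence implies generation}. Indeed $\zeta^{n-1}$ is killed
by $\zeta$ and has zero annihilator in $A(S)$. This forces $q^A$ to be
injective on the cohomology of $E$ supported on the zero section, and then
every class is a scalar plus a multiple of $\zeta$. The whole argument is
Lemma \ref{L:gysin} and Theorem \ref{T:trivial}.

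Several ingredients have antecedents. For trivial $E$, Proposition
\ref{P:affine} is close to the description of $U^\circ$ by Bachmann and Hopkins
\cite[Lemma 4.14]{BH}. They use it to see that $U^\circ$ is contractible over
$\HP^\infty$, and they take the cohomology of $\HP^\infty$ as known. For
ordinary projective space $q$ is the blowup of the origin, and Annala and Iwasa
\cite[Lemma 3.3.5]{AI} show that for oriented motivic spectra the projective
bundle formula is equivalent to excision for that blowup. Ananyevskiy \cite{An}
uses Gysin sequences for special linear Grassmannians after inverting $\eta$.
What we have not found elsewhere is the deduction of the quaternionic theorem
from the map $q$.

The Cartan sum formula is obtained in \cite[\S\S 9--10]{PW} from inverse limits
of the cohomology of flag varieties and Jouanolou's device. In \S\ref{S:sum} we
deduce it from Theorem \ref{T:main} using one auxiliary quaternionic projective
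bundle.

Sections \ref{S:cohom} and \ref{S:thom} contain the definitions and the
standard facts which any proof needs, among them the Thom isomorphism. The
Mayer--Vietoris argument for the latter uses a case of the Leibniz rule which
holds in every theory represented by a ring spectrum, but which is not
literally among the axioms of \cite{PW} and is left implicit there. So as to
assume nothing extra, we derive it from the axioms in \S\ref{S:leibniz}. No
result of \cite{PW} is used in our proofs.

\section{Cohomology theories}
\label{S:cohom}

The framework is that of \cite{Pa} and \cite[\S 2]{PW}. We work in a category
$\mathcal V$ of quasi-compact, quasi-separated schemes over a base scheme $k$.
It contains $k$ and $\varnothing$ and is closed under finite disjoint unions,
products and quasi-compact open subschemes. With $X$ it contains every open
subscheme of a Grassmannian bundle over $X$ which is affine over $X$. In
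particular it contains the \emph{affine bundles} over $X$, meaning the torsors
under vector bundles. All our schemes lie in $\mathcal V$. Open subsets are
understood to be quasi-compact, and closed subsets to have quasi-compact
complement.

\begin{definition}
\label{D:cohom}
A \emph{cohomology theory} assigns an abelian group $A_Z(X)$ to each closed
subset $Z \subset X$, and assigns functorially a map
$f^A \colon A_Z(X) \to A_{Z'}(X')$ to each $f \colon X' \to X$ with
$f^{-1}(Z) \subset Z'$. We put $A(X) = A_X(X)$. There are natural boundary
maps $\partial$, and three axioms.
\begin{enumerate}
\item \emph{Localization}: the periodic sequence
\[
\cdots \to A(X \sm Z) \xrightarrow{\partial} A_Z(X) \to A(X) \to
A(X \sm Z) \xrightarrow{\partial} \cdots
\]
is exact.
\item \emph{Excision}: $A_Z(X) \to A_Z(V)$ is bijective for $V$ open and
containing $Z$.
\item \emph{Homotopy invariance}: $A(X) \to A(X \times \Aff^1)$ is bijective.
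\end{enumerate}
A \emph{ring cohomology theory} also has natural, bilinear, associative
products $A_Z(X) \times A_W(X) \to A_{Z \cap W}(X)$, with a two-sided unit
pulled back from $A(k)$, such that
\begin{equation}
\label{E:leibniz}
\partial(ab) = (\partial a)\,b
\qquad \text{for $a \in A(X \sm Z)$ and $b \in A(X)$.}
\end{equation}
\end{definition}

In \cite{PW} one asks in addition for \'etale excision and for ample families
of line bundles. We need neither. Products are not assumed commutative. Inside
a product we omit restrictions and pullbacks along structure maps from the
notation.

Localization gives $A_\varnothing(X) = 0$. It also gives, for closed subsets
$Z \subset W \subset X$, the natural exact sequence of a triple
\cite[\S 2.2]{Pa}
\begin{equation}
\label{E:triple}
\cdots \xrightarrow{\partial} A_Z(X) \to A_W(X) \to
A_{W \sm Z}(X \sm Z) \xrightarrow{\partial} A_Z(X) \to \cdots,
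\end{equation}
whose boundary map is extension of supports followed by the original
$\partial$.

We set up the Mayer--Vietoris argument once. Given $f \colon Y \to X$ and a
closed $W \subset Y$, put
\[
A[Y,W]_Z(V) = A_{W \cap f^{-1}(Z)}(f^{-1}(V))
\qquad \text{for $V \subset X$ open and $Z \subset V$ closed,}
\]
and abbreviate $A[Y] = A[Y,Y]$. By \eqref{E:triple} and excision, these groups
satisfy localization and excision as functors of $(V,Z)$. We call them, and
their finite direct sums, \emph{theories over $X$}. A \emph{morphism} of
theories over $X$ is a natural transformation commuting with $\partial$. For
example, an $X$-morphism $g \colon Y' \to Y$ with $g^{-1}(W) \subset W'$
induces a morphism $A[Y,W] \to A[Y',W']$.

\begin{lemma}
\label{L:local}
Let $\Phi \colon B \to C$ be a morphism of theories over $X$, and let
$X = V_1 \cup \dots \cup V_m$ be an open cover. If $\Phi \colon B(V) \to C(V)$
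is bijective for every open $V$ contained in some $V_j$, then $\Phi$ is an
isomorphism.
\end{lemma}

\begin{proof}
By the five lemma, if $\Phi$ is bijective on two of $B_Z(V)$, $B(V)$ and
$B(V \sm Z)$, it is bijective on the third. So it suffices to treat $B(V)$ for
$V \subset V_1 \cup \dots \cup V_j$, and we use induction on $j$. Let
$Z = V \sm (V_1 \cup \dots \cup V_{j-1})$. Then $\Phi$ is bijective on
$B(V \sm Z)$ by induction, and on $B_Z(V) \cong B_Z(V \cap V_j)$ by the
hypothesis and the five lemma. Hence it is bijective on $B(V)$.
\end{proof}

Applying this to $A[X] \to A[Y]$ gives the following.

\begin{corollary}
\label{C:homotopy}
For an affine bundle $f \colon Y \to X$ and $Z \subset X$ closed, the map
$f^A \colon A_Z(X) \to A_{f^{-1}(Z)}(Y)$ is bijective. \qed
\end{corollary}

We use this to identify $A(V)$ with $A(X)$ for a vector bundle $V \to X$.
Restriction along any section of $V$ is then the identity.

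\section{Basic geometry of quaternionic projective bundles}
\label{S:geom}

A \emph{symplectic bundle} is a vector bundle $E$ with a nondegenerate
alternating form $\phi$, which we usually leave out of the notation. We write
$H$ for the trivial symplectic bundle of rank $2$, and $H^n$ for the orthogonal
sum of $n$ copies of it. Every symplectic bundle of rank $2n$ is Zariski
locally isometric to $H^n$.

Let $E$ have rank $2n \geq 2$ over $S$. Then $\HP(E) \subset \Gr_S(2,E)$ is the
open subscheme where $\phi$ is nondegenerate on the tautological subbundle $U$.
It is the nonvanishing locus of a section of the relatively ample line bundle
$\Lambda^2 U^\vee$, so it is affine over $S$ and lies in $\mathcal V$. For $E$
of rank $2$ we have $\HP(E) = S$ and $U = E$.

The inclusion of $U$ in the pullback of $E$ gives an $S$-morphism of total
spaces $q \colon U \to E$. The inverse image of the zero section of $E$ is the
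zero section of $U$. If $E'$ is an orthogonal summand of $E$, we have a closed
embedding $\HP(E') \subset \HP(E)$, compatible with $U$ and with $q$.

\begin{proposition}
\label{P:affine}
The map $q \colon U^\circ \to E^\circ$ is an affine bundle.
\end{proposition}

\begin{proof}
A $T$-point of $E^\circ$ is a nowhere vanishing section $v$ of $E_T$. Its lifts
to $U^\circ$ are the rank $2$ subbundles $W \subset E_T$ which contain $v$ and
on which $\phi$ is nondegenerate. The rank $2$ subbundles containing $v$
correspond to the line subbundles $W/\OO v$ of $E_T/\OO v$. The form is
nondegenerate on $W$ exactly when the surjection
$\phi(v,-) \colon E_T/\OO v \to \OO_T$ maps $W/\OO v$ isomorphically to
$\OO_T$. So the lifts of $v$ are the splittings of this surjection. They form a
torsor under its kernel $v^\perp/\OO v$.
\end{proof}

\section{Symplectic Thom structures}
\label{S:thom}

\begin{definition}[{\cite[Definition 7.1]{PW}}]
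A \emph{symplectic Thom structure} on a ring cohomology theory $A$ consists of
a class $\Th(L) \in A_X(L)$ for every rank $2$ symplectic bundle $L$ over every
scheme $X$. These classes commute with the elements of $A(X)$, they are
compatible with isometries and pullbacks, and multiplication by $\Th(H)$ is a
bijection $A(X) \to A_X(X \times \Aff^2)$ for every $X$. The \emph{Borel class}
$b(L) \in A(X)$ is the image of $-\Th(L)$ under $A_X(L) \to A(L) = A(X)$.
\end{definition}

From now on $A$ has a symplectic Thom structure. The class $b(L)$ is central in
$A(X)$ and is compatible with isometries and pullbacks.

\begin{proposition}
\label{P:thom}
For $L$ a rank $2$ symplectic bundle over $X$ and $Z \subset X$ closed, the map
$A_Z(X) \to A_Z(L)$ given by $a \mapsto a\Th(L)$ is bijective.
\end{proposition}

\begin{proof}
Multiplication by $\Th(L)$ is a natural transformation $A[X] \to A[L,X]$. It
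commutes with $\partial$ by the Leibniz rule (Proposition \ref{P:leibniz}).
Apply Lemma \ref{L:local} to a cover trivializing $L$.
\end{proof}

The next lemma is the classical covering argument for the vanishing of
products (cf.\ \cite[Theorem 8.6]{PW}).

\begin{lemma}
\label{L:nilp}
If $X$ is covered by $n$ open sets over each of which $L$ has a nowhere
vanishing section, then $b(L)^n = 0$. In particular $b(H) = 0$, and $b(L)$ is
always nilpotent.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_n$ be the open sets. Restriction along a nowhere vanishing
section kills every class supported on the zero section, so $b(L)$ vanishes on
$V_i$. Therefore $b(L)$ comes from $A_{X \sm V_i}(X)$ for each $i$, and
$b(L)^n$ comes from $A_\varnothing(X) = 0$.
\end{proof}

Now work over $S$, let $p_i \colon H^n \to H$ be the projections, and put
\[
\tau_n = p_1^A\Th(H) \cdots p_n^A\Th(H) \in A_S(H^n).
\]

\begin{lemma}
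\label{L:tau}
The class $\tau_n$ commutes with $A(S)$ and is a basis of $A_S(H^n)$ over
$A(S)$. Its restriction to $A_S(H^{n-1})$ is zero.
\end{lemma}

\begin{proof}
Each factor commutes with $A(S)$. The projection $H^n \to H^{n-1}$ is a trivial
rank $2$ symplectic bundle with Thom class $p_n^A\Th(H)$. By Proposition
\ref{P:thom}, multiplication by this class is a bijection
$A_S(H^{n-1}) \to A_S(H^n)$, so $\tau_n$ is a basis by induction. On $H^{n-1}$
the map $p_n$ factors through the zero section, so the last factor of $\tau_n$
restricts to $-b(H) = 0$.
\end{proof}

\section{The quaternionic projective bundle theorem}
\label{S:main}

Let $E$ be a symplectic bundle over $S$, and write $P = \HP(E)$ and
$\zeta = b(U)$. The map $q$ gives a commutative diagram with exact rows
\begin{equation}
\label{E:ladder}
\vcenter{
\xymatrix @M=4pt @C=24pt {
A(S) \ar[r] \ar[d]_-{\pi^A}
& A(E^\circ) \ar[r]^-{\partial} \ar[d]_-{q^A}^-{\cong}
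& A_S(E) \ar[r] \ar[d]_-{q^A}
& A(S) \ar[d]_-{\pi^A}
\\
A(P) \ar[r]
& A(U^\circ) \ar[r]^-{\partial}
& A_P(U) \ar[r]^-{e}
& A(P).
}}
\end{equation}
The second vertical map is bijective by Proposition \ref{P:affine} and
Corollary \ref{C:homotopy}. By Proposition \ref{P:thom} the elements of
$A_P(U)$ are uniquely of the form $x\Th(U)$ with $x \in A(P)$, and
$e(x\Th(U)) = -x\zeta$. Thus the bottom row is the Gysin sequence of $U$.

\begin{lemma}
\label{L:gysin}
\textup{(a)} If $x \in A(P)$ and $x\zeta = 0$, then $x\Th(U)$ lies in
$q^A(A_S(E))$.

\textup{(b)} If $q^A$ is injective on $A_S(E)$, then
$A(P) = A(S) + A(P)\zeta$.
\end{lemma}

\begin{proof}
(a) We have $e(x\Th(U)) = 0$, so $x\Th(U) = \partial q^A y = q^A \partial y$
for some $y \in A(E^\circ)$.

(b) Given $x \in A(P)$, write its image in $A(U^\circ)$ as $q^A y$. Then
$q^A\partial y = \partial q^A y = 0$, so $\partial y = 0$, and $y$ comes from
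some $r \in A(S)$. The class $x - \pi^A r$ vanishes on $U^\circ$. It therefore
lies in the image of $e$, which is $A(P)\zeta$.
\end{proof}

\begin{theorem}[The trivial case]
\label{T:trivial}
Let $P_n = \HP(H^n) = \HP^{n-1} \times S$. Then $\zeta^n = 0$, and
$1,\zeta,\dots,\zeta^{n-1}$ is a basis of $A(P_n)$ over $A(S)$.
\end{theorem}

\begin{proof}
\emph{The relation.} Choose $n$ coordinate functions on $H^n$ whose common
kernel is lagrangian. They restrict to $n$ sections of $U^\vee \cong U$. These
have no common zero, because a nondegenerate plane cannot lie in a lagrangian.
So $\zeta^n = 0$ by Lemma \ref{L:nilp}.

\emph{Independence.} We use induction on $n$, the case $P_1 = S$ being clear.
Suppose $\sum_{i=0}^{n-1} r_i\zeta^i = 0$ with $r_i \in A(S)$. Restricting to
$P_1$, where $\zeta = 0$, gives $r_0 = 0$. Hence
$x = \sum_{i=1}^{n-1} r_i\zeta^{i-1}$ satisfies $x\zeta = 0$. By Lemmas
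\ref{L:gysin}(a) and \ref{L:tau} we have $x\Th(U) = q^A(r\tau_n)$ for some
$r \in A(S)$. The right side vanishes over $P_{n-1}$, since $\tau_n$ vanishes
on $H^{n-1}$. By the Thom isomorphism $x$ vanishes on $P_{n-1}$, and by
induction $r_1 = \dots = r_{n-1} = 0$.

\emph{Generation.} Since $\zeta^{n-1}\zeta = 0$, the same two lemmas give
$s \in A(S)$ with $\zeta^{n-1}\Th(U) = q^A(\tau_n s)$. Let $r\tau_n$ be an
element of $A_S(H^n)$ with $q^A(r\tau_n) = 0$. Then
\[
r\zeta^{n-1}\Th(U) = q^A(r\tau_n s) = q^A(r\tau_n)\,s = 0.
\]
So $r\zeta^{n-1} = 0$, and $r = 0$ by independence. Thus $q^A$ is injective on
$A_S(H^n)$, and Lemma \ref{L:gysin}(b) gives $A(P_n) = A(S) + A(P_n)\zeta$.
Substituting this equality into itself repeatedly and using $\zeta^n = 0$, we
get $A(P_n) = \sum_{i=0}^{n-1} A(S)\zeta^i$.
\end{proof}

\begin{theorem}[Quaternionic projective bundle theorem]
\label{T:main}
Let $E$ be a symplectic bundle of rank $2n$ over $S$, let
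$\pi \colon \HP(E) \to S$ be the projection, and let $\zeta = b(U)$. For every
closed $Z \subset S$ the map
\[
A_Z(S)^{\oplus n} \longrightarrow A_{\pi^{-1}(Z)}(\HP(E)), \qquad
(a_0,\dots,a_{n-1}) \longmapsto \sum_{i=0}^{n-1} \pi^A(a_i)\,\zeta^i,
\]
is an isomorphism of two-sided $A(S)$-modules. There are unique classes
$b_1(E),\dots,b_n(E) \in A(S)$ with
\begin{equation}
\label{E:relation}
\zeta^n - b_1(E)\zeta^{n-1} + b_2(E)\zeta^{n-2} - \dots + (-1)^n b_n(E) = 0,
\end{equation}
and they vanish when $E$ is trivial.
\end{theorem}

\begin{proof}
The map is linear on both sides because $\zeta$ is central in $A(\HP(E))$. By
\eqref{E:leibniz} the formula defines a morphism
$A[S]^{\oplus n} \to A[\HP(E)]$ of theories over $S$. It is bijective on
$A(V)^{\oplus n}$ whenever $E$ is trivial over $V$, by Theorem \ref{T:trivial}.
So it is an isomorphism by Lemma \ref{L:local}. The $b_i(E)$ are, up to sign,
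the coordinates of $\zeta^n$ in the basis $1,\zeta,\dots,\zeta^{n-1}$. For
trivial $E$ we have $\zeta^n = 0$.
\end{proof}

The $b_i(E)$ are the \emph{Borel classes} of $E$, and one sets $b_0(E) = 1$ and
$b_i(E) = 0$ for $i > n$. By their uniqueness they are compatible with
isometries and pullbacks. They are central, as one sees by commuting
\eqref{E:relation} with an element of $A(S)$.

\section{The splitting principle and the sum formula}
\label{S:sum}

Let $B_E(t) = \sum_{i=0}^n (-1)^i b_i(E)t^{n-i}$ be the \emph{Borel
polynomial}. Theorem \ref{T:main} says that $A(\HP(E)) = A(S)[t]/(B_E)$, with
$t$ mapping to $\zeta$. We have $B_{H^n} = t^n$, and $B_L = t - b(L)$ for $L$
of rank $2$. The first part of the next lemma, with its proof, is
\cite[Lemma 9.3]{PW}.

\begin{lemma}
\label{L:divides}
\textup{(a)} If $E$ is an orthogonal summand of $F$, then $B_E$ divides $B_F$.

\textup{(b)} The polynomial $B_E$ divides a power of $t$.
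\end{lemma}

\begin{proof}
For (a), restrict the relation $B_F(\zeta) = 0$ to $\HP(E) \subset \HP(F)$.
For (b), note that $\zeta$ is nilpotent by Lemma \ref{L:nilp}.
\end{proof}

\begin{theorem}[Cartan sum formula]
\label{T:cartan}
For symplectic bundles $E$ and $F$ over $S$ we have $B_{E \perp F} = B_E B_F$.
That is, $b_i(E \perp F) = \sum_j b_j(E)\,b_{i-j}(F)$.
\end{theorem}

\begin{proof}
First let $F = L$ have rank $2$. Choose $m \geq 1$ such that $B_E$ divides
$t^m$ and $b(L)^m = 0$. Let $T = \HP(L \perp H^{2m})$, with tautological bundle
$U$ and $\zeta = b(U)$. By Lemma \ref{L:divides}(a), over $T$ we have
\begin{equation}
\label{E:factor}
B_{E \perp U}(t) = B_E(t)\,(t - z)
\end{equation}
for some $z \in A(T)$, and the left side is also divisible by $t - \zeta$.
Hence $B_E(\zeta)(\zeta - z) = 0$, and so $\zeta^m(\zeta - z) = 0$.

Write $\zeta - z = f(\zeta)$ with $f \in A(S)[t]$. Then $t^m f$ is divisible by
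$B_{L \perp H^{2m}}$, and therefore by $B_{H^{2m}} = t^{2m}$. So $t^m$ divides
$f$. Now restrict to $S = \HP(L) \subset T$. There $U$ becomes $L$ and $\zeta$
becomes $b(L)$, so $\zeta - z$ becomes $f(b(L)) = 0$. Thus \eqref{E:factor}
becomes $B_{E \perp L} = B_E B_L$.

In general we use induction on the rank of $F$. The map $A(S) \to A(\HP(F))$ is
injective, and over $\HP(F)$ we have $F = U^\perp \perp U$. So
\[
B_{E \perp F} = B_{E \perp U^\perp}B_U = B_E B_{U^\perp}B_U = B_E B_F.
\qedhere
\]
\end{proof}

\begin{corollary}[Splitting principle]
\label{C:splitting}
Let $E$ have rank $2n$, and let $Y \to S$ parametrize the orthogonal
decompositions $E = L_1 \perp \dots \perp L_n$ into subbundles of rank $2$.
Then $A(Y)$ is free over $A(S)$ on the monomials
$b(L_1)^{a_1} \cdots b(L_n)^{a_n}$ with $0 \leq a_i \leq n - i$. In $A(Y)$ the
$b_i(E)$ are the elementary symmetric polynomials in the $b(L_j)$.
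\end{corollary}

\begin{proof}
The scheme $Y$ is a tower of quaternionic projective bundles over $S$. Apply
Theorem \ref{T:main} at each stage, and then Theorem \ref{T:cartan}.
\end{proof}

From these results the cohomology of the quaternionic Grassmannians follows by
the calculation with symmetric polynomials in \cite[\S 11]{PW}, to which we
have nothing to add.

\section{More on the Thom isomorphism}
\label{S:leibniz}

The axiom \eqref{E:leibniz} concerns multiplication by a class without
supports, whereas in Proposition \ref{P:thom} we multiplied by a Thom class. A
reader whose theory satisfies the Leibniz rule with supports can skip this
section. It does not depend on \S\S\ref{S:thom}--\ref{S:sum}. The idea is to
turn a class with supports into one without, using the familiar quadric model
of a motivic sphere (cf.\ \cite{ADF}).

\begin{proposition}
\label{P:leibniz}
Let $A$ be a ring cohomology theory, let $(L,\phi)$ be a rank $2$ symplectic
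bundle over $X$, and let $\theta \in A_X(L)$. The natural transformation
$A[X] \to A[L,X]$ given by $a \mapsto a\theta$ commutes with $\partial$.
\end{proposition}

\begin{proof}
Let
\[
Q = \{ (v,w,t) \in L \oplus L \oplus \OO \mid \phi(v,w) = t(1-t) \}.
\]
This scheme lies in $\mathcal V$: it is the locus $t + t' \neq 0$ in the
Pl\"ucker quadric $\Gr_X(2, L \oplus \OO^{2}) = \{\phi(v,w) = tt'\}$, and it is
affine over $X$. Under $v \colon Q \to L$ the inverse image of the zero section
is $N = N_0 \sqcup N_1$, where $N_i = \{v = 0,\ t = i\}$. Consider the morphism
of theories over $X$
\[
\iota \colon A[L,X] \xrightarrow{v^A} A[Q \sm N_1, N_0]
\xleftarrow{\ \cong\ } A[Q,N_0] \to A[Q,N] \to A[Q],
\]
in which the backward arrow is excision. Products are natural, so
$\iota(a\theta) = a\,\iota(\theta)$. As $\iota(\theta) \in A(Q)$ has no
supports, \eqref{E:leibniz} shows that $a \mapsto \iota(a\theta)$ commutes with
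$\partial$. It remains to see that $\iota$ is injective.

Evaluate all the theories on a fixed pair $(V,Z)$. By \eqref{E:triple} and
excision we have a commutative diagram with exact bottom row
\[
\xymatrix @M=4pt @C=24pt {
A[L^\circ] \ar[r]^-{\partial} \ar[d]_-{v^A}^-{\cong}
& A[L,X] \ar[d]_-{v^A}
\\
A[Q \sm N] \ar[r]^-{\partial}
& A[Q,N] \ar[r]
& A[Q].
}
\]
The left vertical map is bijective because
$(v,t) \colon Q \sm N \to L^\circ \times \Aff^1$ is an affine bundle. Suppose
$\iota(\alpha) = 0$, and let $\alpha' \in A[Q,N]$ be the image of $\alpha$
under the first three arrows defining $\iota$. The diagram gives
$\alpha' = v^A\beta$ for some $\beta \in A[L,X]$. The map $v$ has two sections
$s_i \colon u \mapsto (u,0,i)$ for $i = 0,1$, and so
$s_0^A\alpha' = \beta = s_1^A\alpha'$. But $s_0$ lands in $Q \sm N_1$, which
gives $s_0^A\alpha' = \alpha$, while $s_1$ misses $N_0$, which gives
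$s_1^A\alpha' = 0$. Hence $\alpha = 0$.
\end{proof}

\end{document}
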